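\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hmarginratio=1:1]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Dom}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Potential flows near a corner: a short proof]{A short proof of local well-posedness for unsteady potential flows near a right-angled corner}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Potential flow; Corner singularity; Neumann Laplacian; Galerkin method; Quasilinear hyperbolic equation}
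\subjclass[2020]{35L20, 35L72, 76N10}

\begin{abstract}
Fang, Xiang and Xiao proved that the unsteady potential flow equation is locally well-posed in $H^4$ between two slightly curved walls meeting at a right angle. We give a short, self-contained proof. The corner enters only through a regularity statement for the Neumann Laplacian, which follows from an explicit change of coordinates and a reflection. The nonlinear equation is then solved directly by a Galerkin method, with a single a priori energy estimate that has no boundary terms. The proof does not need the second and third derivatives of the walls to vanish at the corner.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

The subject of this paper is the short-time existence of a compressible irrotational flow between two curved walls that meet at a right angle. Existence and uniqueness were established by Fang, Xiang and Xiao \cite{FXX23}. Our aim is to give a simpler proof of their theorem.

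The density $\rho$ and the velocity potential $\Phi$ of a polytropic gas with exponent $\gamma>1$ satisfy
\begin{equation}\label{system}
\partial_t\rho+\dv(\rho\nabla\Phi)=0,\qquad
\partial_t\Phi+\tfrac12|\nabla\Phi|^2+\frac{\rho^{\gamma-1}-1}{\gamma-1}=B_0 .
\end{equation}
Let $\rho_0>0$ be the density of the rest state $\Phi=0$, and put $c_0^2=\rho_0^{\gamma-1}$. The second equation determines $\rho$ and the sound speed $c$ through
\begin{equation}\label{sound}
c^2=\rho^{\gamma-1}=c_0^2-(\gamma-1)\bigl(\partial_t\Phi+\tfrac12|\nabla\Phi|^2\bigr).
\end{equation}
We write $\partial_0=\partial_t$, $\nabla=(\partial_1,\partial_2)$ and $D=(\partial_0,\partial_1,\partial_2)$, and we sum repeated indices over $0,1,2$. Then \eqref{system} becomes
\begin{equation}\label{eq}
a_{ij}(D\Phi)\,\partial_{ij}\Phi=0 ,
\end{equation}
whose coefficients are the following polynomials in $p=(p_0,p_1,p_2)$:
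\[
a_{00}=1,\qquad a_{0j}=a_{j0}=p_j,\qquad a_{ij}=p_ip_j-c^2(p)\delta_{ij}\qquad(i,j\ge1).
\]

The gas occupies the domain
\[
\Dom=\{x\in\R^2:\ x_1>\W_1(x_2),\ x_2>\W_2(x_1)\}.
\]
The functions $\W_i$ and their derivatives are small. We regard them as defined on all of $\R$, since an extension from $\R^+$ multiplies their norms by at most an absolute constant. The walls are $\{(\W_1(s),s):s>0\}$ and $\{(s,\W_2(s)):s>0\}$. They meet orthogonally at the origin:
\begin{equation}\tag{\textbf{H}}\label{H}
\W_i(0)=\W_i'(0)=0,\qquad i=1,2 .
\end{equation}
With $\nu$ denoting the unit normal to the walls, the slip condition and the initial conditions are
\begin{equation}\label{ibc}
\partial_\nu\Phi=0\ \text{ on the walls},\qquad (\Phi,\partial_t\Phi)|_{t=0}=(\Phi_0,\Phi_1).
\end{equation}

\medskip
\noindent\textbf{Problem 1.} Given nearly straight walls and small compatible data, show that \eqref{eq}--\eqref{ibc} has exactly one local classical solution, and that this solution stays small.
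\medskip

Hyperbolic problems in domains with corners can be ill-posed, as Osher \cite{Osher} showed. For the compressible Euler equations, Godin \cite{Godin} treated small angles, while Gazzola--Secchi \cite{GS} and Yuan \cite{Yuan} treated right angles under symmetry assumptions. A shock meeting a curved wall was studied in \cite{FXX20,FHXX}. Recent work on corners includes \cite{HLW} for compressible free surfaces and \cite{Guo} for incompressible flow.

The only solution of Problem 1 that we know of is the one in \cite{FXX23}, where it is also assumed that $\W_i''(0)=\W_i'''(0)=0$. There the linearized problem is reflected across one wall, mollified, and solved in $H^2$ by a theorem of Ikawa \cite{Ikawa}. Its third and fourth order estimates are then derived in the corner domain, and an iteration gives the nonlinear result. The longest part of that proof controls the boundary integrals produced by differentiating in space.

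We commute the equation with $\partial_t$ only. This derivative is tangent to both walls, and the slip condition is co-normal, as observed in \cite{FXX23}. Hence no boundary integral appears, and spatial derivatives are recovered by ellipticity. This strategy is classical in smooth domains; see Dafermos--Hrusa \cite{DH} and Koch \cite{Koch}. Elliptic recovery is also used at acute corners in \cite{HLW}. Two observations make it short here.

First, an explicit map carries the Neumann condition on both curved walls to the Neumann condition on a quadrant. The $H^4$ regularity of the Neumann problem then takes a few lines, without the general theory of polygons \cite{Grisvard}.

Second, the conservation form lets the estimates close with $\Phi$ and $\partial_t\Phi$ both in $H^3$, without the fourth spatial derivatives of $\Phi$. At this level the spectral projections of the Neumann Laplacian are uniformly bounded. The usual spectral Galerkin method \cite{Lions} therefore applies to the nonlinear equation itself, and neither a linear hyperbolic existence theory nor an iteration is needed. The missing derivatives are read off from the equation at the end.

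The paper is arranged as follows. Section \ref{sec:2} introduces the map and states the result. Section \ref{sec:3} contains the elliptic estimate and the energy identity. The Galerkin approximations are estimated in Section \ref{sec:4}, and Section \ref{sec:5} completes the proof. We use only textbook facts: Sobolev embeddings, the spectral theory of self-adjoint operators, and Picard's theorem for ordinary differential equations in a Hilbert space.

\section{A change of coordinates and the main result}\label{sec:2}

Let $\Omega=(0,\infty)^2$. We write $\|\cdot\|_k$ for the norm of $H^k=H^k(\Dom)$ and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Dom)$. For $k\ge2$, let $H^k_\nu$ be the closed subspace of $H^k$ on which $\partial_\nu v=0$, and define $H^k_\nu(\Omega)$ in the same way. Constants $C$ depend only on $\gamma$ and $\rho_0$. Throughout, we assume \eqref{H} and
\begin{equation}\label{walls}
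\|(\W_1,\W_2)\|_{W^{5,\infty}}\le\epsilon_0 ,
\end{equation}
where $\epsilon_0=\epsilon_0(\gamma,\rho_0)$ is small.

Put $\lambda_i(s)=1-\W_i''(0)\sin s$, and define $X=(X_1,X_2):\R^2\to\R^2$ by
\begin{equation}\label{X}
\begin{aligned}
X_1(y)&=y_1+\W_1(y_2)-\lambda_1(y_1)\,\W_2'(y_1)\sin y_2,\\
X_2(y)&=y_2+\W_2(y_1)-\lambda_2(y_2)\,\W_1'(y_2)\sin y_1 .
\end{aligned}
\end{equation}
This formula interpolates the walls and their normal directions, in the spirit of the blending maps of \cite{GH}. Under the hypotheses of \cite{FXX23}, $\lambda_1=\lambda_2=1$.

\begin{lem}\label{lem:X}
The map $X$ is a diffeomorphism of $\Omega$ onto $\Dom$, and $\|X-\mathrm{id}\|_{W^{4,\infty}}\le C\epsilon_0$. The map $v\mapsto v\circ X$ is an isomorphism of $H^k$ onto $H^k(\Omega)$ for $0\le k\le4$, and of $H^k_\nu$ onto $H^k_\nu(\Omega)$ for $2\le k\le 4$, with uniform bounds.
\end{lem}

\begin{proof}
The estimate follows from \eqref{walls}. In particular $X-\mathrm{id}$ is a contraction, so $X$ is a diffeomorphism of $\R^2$. By \eqref{H},
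\begin{align*}
X(s,0)&=(s,\W_2(s)),& \partial_2X(s,0)&=\lambda_1(s)\,(-\W_2'(s),1),\\
X(0,s)&=(\W_1(s),s),& \partial_1X(0,s)&=\lambda_2(s)\,(1,-\W_1'(s)).
\end{align*}
By the left column, $X(\partial\Omega)=\partial\Dom$. So $X(\Omega)$ is the component of $\R^2\setminus\partial\Dom$ containing $X(1,1)$, which is $\Dom$. By the right column, the normal derivative of $v\circ X$ on each side of $\Omega$ is a nonzero multiple of $(\partial_\nu v)\circ X$. The chain rule gives the rest.
\end{proof}

Consequently the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$, and the algebra property of $H^2$, hold on $\Dom$ with uniform constants.

Equation \eqref{eq} can be written as $\partial_t^2\Phi=G(\Phi,\partial_t\Phi)$, where
\[
G(u,u_t)=-\sum_{(i,j)\neq(0,0)}a_{ij}(Du)\,\partial_{ij}u .
\]
Set $\Phi_2=G(\Phi_0,\Phi_1)$. The compatibility conditions up to order two are
\begin{equation}\label{compat}
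\partial_\nu\Phi_0=\partial_\nu\Phi_1=\partial_\nu\Phi_2=0\quad\text{on the walls}.
\end{equation}
The conditions listed in \cite[Remark 2.1]{FXX23} are these identities and their tangential derivatives. The following theorem solves Problem 1.

\begin{thm}\label{main}
There are positive constants $\epsilon_0$, $C$ and $\Lambda$, depending only on $\gamma$ and $\rho_0$, with the following property. Assume \eqref{H}, \eqref{walls}, \eqref{compat} and
\[
\|\Phi_0\|_4+\|\Phi_1\|_3\le\epsilon\le\epsilon_0 .
\]
Then \eqref{eq}--\eqref{ibc} has a solution $\Phi\in H^4((0,1)\times\Dom)\subset C^2([0,1]\times\overline\Dom)$, and
\begin{equation}\label{mainest}
\esssup_{0<t<1}\ \sum_{k=0}^4\|\partial_t^k\Phi(t)\|_{4-k}\le C\epsilon .
\end{equation}
For each $T\le1$ it is the only solution in $C^2([0,T]\times\overline\Dom)$. Moreover, $\Phi(t,x)=0$ whenever the distance from $x$ to the support of $(\Phi_0,\Phi_1)$ exceeds $\Lambda t$.
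\end{thm}

In \cite{FXX23} the result is stated for data supported near the corner, and in terms of $\hat\Phi(t,z)=\Phi(t,x)$ for certain straightening coordinates $z=Z(x)\in\Omega$. We recall $Z$ in Section \ref{sec:5}. If $\|(\W_1,\W_2)\|_{W^{6,\infty}}\le\epsilon$, it is a change of coordinates on the strip $z_2<1/(2\epsilon)$, but its Jacobian can vanish farther out. We therefore understand the transformed problem for functions supported in this strip and extended by zero. Put $\Omega_T=(0,T)\times\Omega$.

\begin{cor}[{\cite[Theorem 2.1]{FXX23}}]\label{cor}
Let $\epsilon>0$ be small, depending on $\gamma$ and $\rho_0$. Assume \eqref{H} and
\[
\|\hat\Phi_0\|_{H^4(\Omega)}+\|\hat\Phi_1\|_{H^3(\Omega)}+\|(\W_1,\W_2)\|_{W^{6,\infty}}\le\epsilon .
\]
Suppose that the data are compatible up to order two and are supported in the neighbourhood $\{z_2\le1/(4\epsilon)\}$ of the corner. Then the transformed problem has a unique solution $\hat\Phi\in H^4(\Omega_1)$. For all $\eta\ge1$ and $T\le1$,
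\begin{equation}\label{weighted}
\sum_{|\alpha|\le4}\|e^{-\eta t}D^\alpha\hat\Phi\|_{L^2(\Omega_T)}\le C\epsilon,
\qquad
\|e^{-\eta t}\hat\Phi\|_{H^4(\Omega_T)}\le C\eta^4\epsilon .
\end{equation}
\end{cor}

\begin{rmk}
In the notation of \cite{FXX23}, one can thus take $\eta_0=T_0=1$. The two bounds in \eqref{weighted} cover the two ways of reading the weighted norm used there. If derivatives also fall on the weight, the constant must depend on $\eta$ whenever $\hat\Phi_0\ne0$. Indeed, by the trace theorem that norm controls $\|\hat\Phi_1-\eta\hat\Phi_0\|_{L^2(\Omega)}$.
\end{rmk}

\section{The linear tools: elliptic regularity and the energy identity}\label{sec:3}

\subsection{The Neumann problem}
Let $A=1-\Delta$.

\begin{prop}\label{prop:ell}
For $k=0,1,2$, the operator $A:H^{k+2}_\nu\to H^k$ is an isomorphism, and $\|v\|_{k+2}\le C\|Av\|_k$ for $v\in H^{k+2}_\nu$.
\end{prop}

\begin{proof}
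\textbf{Step 1.} We first replace $\Dom$ by $\Omega$. Injectivity follows from Green's formula. Given $f\in H^k(\Omega)$, put
\[
\tilde f(y)=f(|y_1|,|y_2|),\qquad v=(1-\Delta)^{-1}\tilde f\in H^2(\R^2),
\]
where the inverse is the Fourier multiplier on $\R^2$. Since $v$ is even in each variable, its restriction belongs to $H^2_\nu(\Omega)$.

Even reflection preserves $L^2$ and $H^1$. So for $k\le1$ we have $\tilde f\in H^k(\R^2)$ and $v\in H^{k+2}(\R^2)$.

Let $k=2$. The function $\partial_1\tilde f$ is $H^1$ in each quadrant and even in $y_2$, so it has no jump across $y_2=0$. Hence $\partial_2\partial_1\tilde f\in L^2(\R^2)$, and therefore $\partial_1\partial_2v\in H^2(\R^2)$. This controls the mixed fourth derivatives of $v$. The other two are given in $\Omega$ by the equation:
\[
\partial_1^4v=\partial_1^2(v-f)-\partial_1^2\partial_2^2v,\qquad
\partial_2^4v=\partial_2^2(v-f)-\partial_1^2\partial_2^2v .
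\]
In all three cases, $\|v\|_{H^{k+2}(\Omega)}\le C\|f\|_{H^k(\Omega)}$.

\textbf{Step 2.} By Lemma \ref{lem:X}, composition with $X$ turns $A:H^{k+2}_\nu\to H^k$ into an operator
\[
A+\sum_{1\le|\beta|\le2}d_\beta\,\partial_y^\beta:\ H^{k+2}_\nu(\Omega)\to H^k(\Omega),
\qquad \|d_\beta\|_{W^{2,\infty}}\le C\epsilon_0 .
\]
This is a small perturbation of the isomorphism of Step 1, so a Neumann series inverts it.
\end{proof}

Consider the self-adjoint operator on $L^2$ associated with the closed form $\|v\|_1^2=\|v\|_0^2+\|\nabla v\|_0^2$ on $H^1$. It is injective, and by Green's formula it extends the surjective operator $A:H^2_\nu\to L^2$. The two operators are therefore equal. Thus $A\ge1$ is self-adjoint, the domain of $A^{1/2}$ is $H^1$, and $\|A^{1/2}v\|_0=\|v\|_1$ (see \cite[Chapter VI, \S2]{Kato}).

Let $P_N$ be the spectral projection of $A$ for the interval $[1,N]$, and let $V_N=P_NL^2$. Then $P_N\to I$ strongly on $L^2$ as $N\to\infty$, and
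\begin{equation}\label{bernstein}
\|Av\|_0\le N\|v\|_0\quad(v\in V_N),\qquad
N\|(I-P_N)v\|_0\le\|Av\|_0\quad(v\in H^2_\nu).
\end{equation}
Proposition \ref{prop:ell} identifies the domains of $A$ and $A^{3/2}$ with $H^2_\nu$ and $H^3_\nu$, with equivalent norms. Since $P_N$ commutes with the powers of $A$,
\begin{equation}\label{PN}
P_N\ \text{ is bounded on } L^2,\ H^1,\ H^2_\nu\ \text{and}\ H^3_\nu,\ \text{uniformly in } N .
\end{equation}
For fixed $N$, the Hilbert space $(V_N,\|\cdot\|_0)$ embeds continuously in $H^3_\nu$.

\subsection{The energy identity}
Regard $\rho$ and $c$ as functions of $p$ through \eqref{sound}, and set
\[
(F_0,F_1,F_2)=-\frac{c_0^2}{\rho_0}\,\rho\,(1,p_1,p_2),\qquad
m=\frac{c_0^2\rho}{\rho_0c^2},\qquad g_{ij}=m\,a_{ij}.
\]
Since $\partial\rho/\partial p=-\rho c^{-2}(1,p_1,p_2)$, we have $\partial F_i/\partial p_j=g_{ij}$. Fix $\delta_0>0$ such that
\[
\tfrac12\le m\le2\quad\text{and}\quad c^2-p_1^2-p_2^2\ge\tfrac12c_0^2\qquad\text{for }|p|\le\delta_0 .
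\]
For $|Du|\le\delta_0$, define
\[
\F(u)=\partial_i\bigl(F_i(Du)\bigr)=g_{ij}(Du)\,\partial_{ij}u,\qquad
\LL_uw=\partial_i\bigl(g_{ij}(Du)\,\partial_jw\bigr).
\]
Then \eqref{eq} is equivalent to $\F(\Phi)=0$, and $\partial_t\F(u)=\LL_uu_t$.

\begin{lem}\label{lem:energy}
Let $u$ and $w$ both belong to $C^2([0,T]\times\overline\Dom)$, or both to $C^2([0,T];H^3)$, and let $|Du|\le\delta_0$. With all coefficients evaluated at $Du$, put
\begin{align*}
e&=m\bigl(w_t^2+c^2|\nabla w|^2-(\nabla u\cdot\nabla w)^2\bigr),\\
q&=2m\,w_t\bigl((w_t+\nabla u\cdot\nabla w)\nabla u-c^2\nabla w\bigr).
\end{align*}
Then
\begin{equation}\label{identity}
\partial_te+\dv q=2w_t\,\LL_uw-(\partial_tg_{ij})\,\partial_iw\,\partial_jw .
\end{equation}
Moreover, $C^{-1}|Dw|^2\le e\le C|Dw|^2$ and $|q|\le\Lambda e$, where $\Lambda=\Lambda(\gamma,\rho_0)$. If $\partial_\nu u=\partial_\nu w=0$, then $q\cdot\nu=0$ on the walls.
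\end{lem}

\begin{proof}
By the product rule and the symmetry of $g_{ij}$,
\[
2w_t\,\LL_uw=\partial_i(2w_t\,g_{ij}\partial_jw)-\partial_t(g_{ij}\partial_iw\,\partial_jw)+(\partial_tg_{ij})\,\partial_iw\,\partial_jw .
\]
Inserting $g_{ij}=ma_{ij}$ gives \eqref{identity}. The other assertions follow from the formulas for $e$ and $q$ and the choice of $\delta_0$.
\end{proof}

\section{The approximate problem: uniform estimates}\label{sec:4}

We project the equation but leave the initial data unchanged:
\begin{equation}\label{galerkin}
\begin{cases}
P_N\F(u)=0,\\
u=\Phi_0+t\Phi_1+U,\qquad U(t)\in V_N,\qquad U(0)=U_t(0)=0 .
\end{cases}
\end{equation}
Thus $u$ satisfies \eqref{ibc}, and $\partial_t^ku(t)\in V_N$ for $k\ge2$. We measure $u$ by
\[
K(t)=\|u\|_3+\|u_t\|_3+\|u_{tt}\|_2,\qquad
E(t)=\|\partial_t^3u\|_1+\|\partial_t^4u\|_0 .
\]

\begin{prop}\label{prop:galerkin}
Under the assumptions of Theorem \ref{main}, problem \eqref{galerkin} has a solution $u\in C^\infty([0,1];H^3_\nu)$ for every $N\ge2$, and $K+E\le C\epsilon$ on $[0,1]$.
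\end{prop}

\begin{proof}
There are four steps. A small number $\delta\in(0,1)$ is chosen along the way, and $\epsilon_0$ is chosen last. The constants $C$ do not depend on $N$ or $\delta$.

\medskip
\textbf{Step 1} (local solution and initial bound).
We have $\F(u)=m\,(U_{tt}-G(u,u_t))$. Since $m\ge\frac12$, the operator $v\mapsto P_N(mv)$ is invertible on $V_N$. So \eqref{galerkin} is the ordinary differential equation
\[
U_{tt}=(P_Nm)^{-1}P_N\bigl(m\,G(u,u_t)\bigr)\quad\text{in } V_N .
\]
Both $Du\in L^\infty$ and $\nabla Du\in L^2$ are continuous affine functions of $(t,U,U_t)\in\R\times V_N\times V_N$. The right-hand side is therefore smooth on the open set where $\|Du\|_{L^\infty}<\delta_0$, and Picard's theorem gives a smooth local solution. It can be continued as long as $K\le\delta$, because this bounds $U_t$ and $U_{tt}$ and, for small $\delta$, gives $\|Du\|_{L^\infty}\le\delta_0/2$.

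Since $H^2$ is an algebra, $\|\Phi_2\|_2\le C\epsilon$. By \eqref{compat}, $\Phi_2\in H^2_\nu$. At $t=0$ the equation says that $m(u_{tt}-\Phi_2)$ is orthogonal to $V_N$. Hence $v=u_{tt}(0)-P_N\Phi_2\in V_N$ satisfies $\langle mv,v\rangle=\langle m(I-P_N)\Phi_2,v\rangle$. With \eqref{bernstein}, this gives
\[
\|Av\|_0\le N\|v\|_0\le4N\|(I-P_N)\Phi_2\|_0\le4\|A\Phi_2\|_0 .
\]
By Proposition \ref{prop:ell} and \eqref{PN},
\begin{equation}\label{K0}
K(0)\le C\epsilon .
\end{equation}
From now on we work on an interval $[0,T]$, $T\le1$, on which $M:=\max_{[0,T]}K\le\delta$.

\medskip
\textbf{Step 2} (the nonlinear terms).
Let $S_k=|D^ku|+|D^ku_t|$. The embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
\begin{equation}\label{S}
\begin{gathered}
\|S_1\|_{L^\infty}+\|D^2u\|_{L^4}\le CK,\\
\|S_2\|_{L^2}+\|S_2\|_{L^4}+\|S_3\|_{L^2}\le C(K+E).
\end{gathered}
\end{equation}
Write $\F(u)=u_{tt}-c_0^2\Delta u+Q$, where $Q=(g_{ij}(Du)-g_{ij}(0))\,\partial_{ij}u$. Since $S_1\le C$, the chain rule gives
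\[
|Q_t|\le CS_1S_2,\qquad |DQ_t|\le C\bigl(S_1S_3+|D^2u|\,S_2\bigr).
\]
Hence $\|Q_t\|_1+\|Q_{tt}\|_0\le CK(K+E)$.

As $P_N$ commutes with $\Delta$ on $H^2_\nu$, equation \eqref{galerkin} reads $u_{tt}-c_0^2\Delta P_Nu=-P_NQ$. Differentiating once and twice in $t$, and using \eqref{PN}, we get
\begin{equation}\label{exchange}
\|\partial_t^3u-c_0^2\Delta P_Nu_t\|_1+\|\partial_t^4u-c_0^2\Delta u_{tt}\|_0\le CK(K+E).
\end{equation}
In particular $E\le CK+C\delta(K+E)$. For small $\delta$ it follows that
\begin{equation}\label{EK}
E\le CK .
\end{equation}

\medskip
\textbf{Step 3} (the energy estimate).
Put $w=\partial_t^3u$. Differentiating $\partial_t\F(u)=\LL_uu_t$ twice in $t$ gives $\partial_t^3\F(u)=\LL_uw+R$, where
\[
R=\partial_i\Bigl(3\,\frac{\partial g_{ij}}{\partial p_k}(Du)\,\partial_ku_t\,\partial_ju_{tt}
+\frac{\partial^2g_{ij}}{\partial p_k\partial p_l}(Du)\,\partial_ju_t\,\partial_ku_t\,\partial_lu_t\Bigr).
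\]
Expand the outer derivative and use $|Du_t|\le\min(S_1,S_2)$, $|Du_{tt}|\le S_2$ and $|D^2u_{tt}|\le S_3$. This gives $|R|\le C(S_1S_3+S_2^2)$. By \eqref{S} and \eqref{EK},
\[
\|R\|_0\le CK^2,\qquad \|\partial_tg_{ij}\|_{L^\infty}\le CK,\qquad \|Dw\|_0\le CK .
\]
Since $w_t\in V_N$, equation \eqref{galerkin} implies $\langle\LL_uw+R,w_t\rangle=0$. Now integrate \eqref{identity} over $\Dom$. The flux $q$ lies in $W^{1,1}(\Dom)$ and is tangent to the walls, so
\[
\frac{d}{dt}\int_\Dom e\,dx=-2\langle R,w_t\rangle-\int_\Dom(\partial_tg_{ij})\,\partial_iw\,\partial_jw\,dx\le CM^3 .
\]
Put $\mu=\epsilon+M^{3/2}$. By \eqref{K0} and \eqref{EK} we have $K(0)+E(0)\le C\epsilon$. Hence $\|Dw\|_0\le C\mu$ on $[0,T]$. Integration in time then bounds $\|w\|_0$, $\|u_{tt}\|_1$ and $\|u_t\|_1$ in turn, and we obtain
\begin{equation}\label{time}
E+\|u_{tt}\|_1+\|u_t\|_1\le C\mu .
\end{equation}

\medskip
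\textbf{Step 4} (spatial derivatives).
By Proposition \ref{prop:ell} and \eqref{exchange}--\eqref{time},
\begin{align*}
\|P_Nu_t\|_3+\|u_{tt}\|_2&\le C\bigl(\|AP_Nu_t\|_1+\|Au_{tt}\|_0\bigr)\\
&\le C\bigl(\|u_t\|_1+\|u_{tt}\|_0+E+K^2\bigr)\le C\mu .
\end{align*}
The remaining part $(I-P_N)u_t=(I-P_N)\Phi_1$ has $H^3$ norm at most $C\epsilon$, by \eqref{PN}. So $\|u_t\|_3\le C\mu$, and integration in time gives $\|u\|_3\le C\mu$. We have proved that
\[
M\le C\epsilon+CM^{3/2}\le C\epsilon+C\delta^{1/2}M .
\]
Fix $\delta$ so small that the last term is at most $M/2$. Then $M\le C\epsilon$.

Finally, choose $\epsilon_0$ so that this bound and the bound \eqref{K0} are at most $\delta/2$. By continuity, $K$ cannot reach $\delta$ at any time $t\le1$. The solution therefore exists on $[0,1]$ with $K\le C\epsilon$, and \eqref{EK} bounds $E$.
\end{proof}

\section{The nonlinear problem: proof of the main result}\label{sec:5}

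It remains to let $N\to\infty$, to recover the fourth spatial derivatives, and to prove uniqueness.

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1} (existence).
The solutions $u^N$ of Proposition \ref{prop:galerkin} are bounded in $H^3((0,1)\times\Dom)$. A subsequence converges to some $\Phi$ weakly in this space. Since space-time has dimension three, it also converges in $C^1$ on compact subsets of $[0,1]\times\overline\Dom$. Thus $\Phi$ satisfies \eqref{ibc} and $|D\Phi|\le\delta_0$. By weak-$*$ lower semicontinuity,
\begin{equation}\label{limit}
\|\Phi(t)\|_3+\sum_{k=1}^4\|\partial_t^k\Phi(t)\|_{4-k}\le C\epsilon\qquad\text{for a.e. }t .
\end{equation}
The coefficients $g_{ij}(Du^N)$ converge pointwise and are uniformly bounded. Hence $\F(u^N)\to\F(\Phi)$ weakly in $L^2((0,1)\times\Dom)$. For any $\zeta$ in that space, $P_N\zeta\to\zeta$ strongly, and so
\[
\int_0^1\langle\F(\Phi),\zeta\rangle\,dt=\lim_{N}\int_0^1\langle\F(u^N),P_N\zeta\rangle\,dt=0 .
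\]
Therefore $\Phi$ solves \eqref{eq}.

\medskip
\textbf{Step 2} (the fourth spatial derivatives).
Fix a time at which \eqref{eq} and \eqref{limit} hold. Write the equation as
\[
B\Phi=f,\qquad B=c_0^2A+\sum_{i,j=1}^2b_{ij}\partial_{ij},
\]
where
\[
b_{ij}=a_{ij}(D\Phi)-a_{ij}(0),\qquad f=c_0^2\Phi-\Phi_{tt}-2\nabla\Phi\cdot\nabla\Phi_t .
\]
By \eqref{limit} and the algebra property, $\|b_{ij}\|_2+\|f\|_2\le C\epsilon$. So $B-c_0^2A$ has norm at most $C\epsilon$ as an operator $H^{k+2}_\nu\to H^k$, both for $k=0$ and for $k=2$. By Proposition \ref{prop:ell}, $B$ is an isomorphism in both cases, with uniformly bounded inverse.

The case $k=2$ gives $v\in H^4_\nu$ with $Bv=f$ and $\|v\|_4\le C\epsilon$. The case $k=0$ shows that $v=\Phi(t)$. This proves \eqref{mainest}. In particular $\Phi\in H^4((0,1)\times\Dom)$, and $\Phi$ is $C^2$ up to the boundary by the Sobolev embedding.

\medskip
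\textbf{Step 3} (uniqueness and finite speed).
Let $\Psi\in C^2([0,T]\times\overline\Dom)$ satisfy \eqref{eq} and the slip condition. Suppose that $\Psi$ and $\Phi$ have the same initial data in $\Dom\cap\{|x-x^*|<r\}$. The difference $w=\Phi-\Psi$ satisfies
\[
a_{ij}(D\Phi)\,\partial_{ij}w=\bigl(a_{ij}(D\Psi)-a_{ij}(D\Phi)\bigr)\partial_{ij}\Psi .
\]
Both solutions are $C^2$, so $\LL_\Phi w=O(|Dw|)$ on compact sets.

Apply \eqref{identity} with $u=\Phi$, multiply by $\chi=(r-\Lambda t-|x-x^*|)_+$, and integrate over $\Dom$. We have $q\cdot\nu=0$ on the walls, and $\chi_te+\nabla\chi\cdot q\le0$ because $|q|\le\Lambda e$. Hence
\[
\frac d{dt}\int_\Dom\chi e\,dx\le C'\int_\Dom\chi e\,dx ,
\]
where $C'$ depends on $\Phi$, $\Psi$, $x^*$ and $r$. The integral vanishes at $t=0$. By Gronwall's inequality $Dw=0$, and thus $w=0$, wherever $\chi>0$.

Letting $r\to\infty$ gives uniqueness. Taking $\Psi=0$ gives the assertion on the support.
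\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The coordinates $Z=\mathbb T_2\circ\mathbb T_1$ of \cite{FXX23} are
\[
z_2=x_2-\W_2(x_1),\qquad z_1=h(x_1,z_2)-h(\xi(z_2),z_2).
\]
Here
\[
h(s,z_2)=s+\int_0^s\W_2'(\tau)^2\,d\tau+z_2\W_2'(s),
\]
and $\xi=\xi(z_2)$ is the solution of $\xi=\W_1(z_2+\W_2(\xi))$. By the implicit function theorem, $\|\xi\|_{W^{6,\infty}}\le C\epsilon$. In the variables $(x_1,z_2)$, the domain $\Dom$ is $\{z_2>0,\ x_1>\xi(z_2)\}$.

On the strip $0<z_2<1/(2\epsilon)$ we have $|z_2\W_2^{(k)}|\le\frac12$ for $k\le6$. There the Jacobian $\partial_sh=1+(\W_2')^2+z_2\W_2''$ of $Z$ is at least $\frac12$, and $z_1$ increases from $0$ to $\infty$ with $x_1$. So $Z$ maps this part of $\Dom$ bijectively onto the corresponding part of $\Omega$, and the derivatives of $Z$ and $Z^{-1}$ of orders one to five are bounded by $C$. Composition with $Z$ therefore preserves the $H^k$ norms on the strip, for $k\le4$, up to a constant. It also preserves the compatibility conditions, since $Z$ does not depend on $t$.

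Pull the data back by $Z$, extend them by zero, and apply Theorem \ref{main} with $C\epsilon$ in place of $\epsilon$. The solution vanishes for $z_2>1/(4\epsilon)+2\Lambda$, so for small $\epsilon$ it is supported in the strip. It thus defines a solution $\hat\Phi$ with $\|\hat\Phi\|_{H^4(\Omega_1)}\le C\epsilon$. The bounds \eqref{weighted} follow from $e^{-\eta t}\le1$ and the Leibniz rule.

Any other $H^4$ solution pulls back to a $C^2$ solution of \eqref{eq}--\eqref{ibc}. By Theorem \ref{main} it coincides with $\hat\Phi$.
\end{proof}

\end{document}
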